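\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vi}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\unity}{\mathbf{1}}
\newcommand{\Pot}{\mathsf{Pot}}
\newcommand{\hPot}{\widehat{\mathsf{Pot}}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\qmq}[1]{\quad\mbox{#1}\quad}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The inverse problem for sinh-Gordon Cauchy data]{A short solution of the inverse problem \\ for periodic Cauchy data \\ of the sinh-Gordon equation}
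\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of \textsc{Klein} states that tame, periodic, complex-valued Cauchy data $(u,u_y)\in W^{1,2}\times L^2$ of the sinh-Gordon equation correspond diffeomorphically to an open and dense set of spectral divisors. It is shown that this statement requires two corrections: $u$ has to be taken modulo $2\pi i$, and periodicity has to be imposed on $e^{u/2}$ instead of $u$. The corrected theorem is given a short, self-contained proof, which rests on one Gronwall estimate, Liouville's theorem and one Darboux transformation.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

\section{Introduction}

The purpose of this paper is to solve by elementary means the inverse spectral problem for periodic, complex-valued Cauchy data of the sinh-Gordon equation
$$ \Delta u+\sinh(u)=0\;. $$
This equation is the integrability condition of a linear system with a parameter $\lambda\in\C^*$. From the monodromy of that system along a period one obtains a discrete set of points $(\lambda_k,\mu_k)$, the \emph{spectral divisor}. The inverse problem asks whether the divisor determines the Cauchy data, and which divisors occur.

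The spectral theory of the sinh-Gordon equation on the circle was studied by \textsc{McKean} \cite{McKean}, and for doubly periodic solutions by \textsc{Hitchin} \cite{Hitchin} and \textsc{Bobenko} \cite{Bobenko}. For complex Cauchy data in $W^{1,2}\times L^2$ the inverse problem was treated by \textsc{Klein} \cite{Klein}, see also the summary \cite{Klein-summary}. His central result, \cite[Theorem~15.1]{Klein}, says that the map from tame Cauchy data (those with pairwise different $\lambda_k$) to their divisors is a diffeomorphism onto an open and dense subset of an explicit space of sequences. Asymptotic results for the direct problem were also obtained by \textsc{Kappeler} and \textsc{Widmer} \cite{KW}.

Klein's proof is the only one we know of. It derives the asymptotic behavior of the monodromy in three stages, and reconstructs the monodromy by infinite sums and products. It then shows by a fixed point argument that the divisors of finite type are dense, and completes the symplectic basis of \textsc{Knopf} \cite{Knopf}. Finally it appeals to the solution of the finite type case by theta functions. The proof given here needs a single asymptotic estimate and none of the other steps. No result of \cite{Klein} is used.

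We point out at once that \cite[Theorem~15.1]{Klein} is not correct as it is printed. The linear system involves $u$ only through $e^{u/2}$, and this has two consequences. First, $u$ and $u+2\pi i$ have the same divisor. Second, the loop $e^{u/2}$ can wind around $0$, and the data with non-zero winding number account for a non-empty open set of divisors that is missed by all data with $u(0)=u(1)$. We prove the theorem with these two corrections (Theorem~\ref{T:main}), with the same regularity and the same space of divisors as in \cite{Klein}, and we prove that both corrections are necessary.

The methods are adapted from classical ones. The overall plan is the one used by \textsc{P\"oschel} and \textsc{Trubowitz} \cite{PT} for the Schr\"odinger operator: count the eigenvalues, compare the derivative of the spectral map with the Fourier transform, and alter finitely many spectral data explicitly. The proof of uniqueness by function theory goes back to \textsc{Levinson} \cite{Levinson}; we use it in the matrix form known as the method of spectral mappings \cite{FY}. For Darboux matrices see \cite{MS}, and for the idea of moving a single Dirichlet eigenvalue see \cite{PT} and \cite{GST}. The regauging and the symmetry in Section~\ref{Se:frame} are those of \cite{Klein}. The winding number is the analogue of the topological charge of the sine-Gordon equation, see \cite{GN}.

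The paper is arranged as follows. Section~\ref{Se:data} contains the definitions and the theorem. In Section~\ref{Se:frame} we estimate the extended frame, and in Section~\ref{Se:divisor} we deduce that the spectral map is holomorphic and Fredholm of index zero. In Section~\ref{Se:unique} one application of Liouville's theorem shows that both the map and its derivative are injective. In Section~\ref{Se:darboux} we move one divisor point to an almost arbitrary position, which yields the density of the image in Section~\ref{Se:inverse}. The Jacobi variety, which is the subject of the later sections of \cite{Klein}, is not considered here.

\part{Spectral data and their asymptotic behavior}

\section{Spectral data for periodic potentials}
\label{Se:data}

For $n\in\Z$ we put
$$ \Pot^{(n)}:=\{\,(u,u_y)\in W^{1,2}([0,1])\times L^2([0,1]) \mid u(1)-u(0)=4\pi i n\,\}\;. $$
Here $u$ and $u_y$ are independent complex-valued functions of $x\in[0,1]$, and a prime will denote $\mathrm{d}/\mathrm{d}x$. The Hilbert space $\Pot:=\Pot^{(0)}$ is the space used in \cite{Klein}. The union $\hPot:=\bigcup_{n\in\Z}\Pot^{(n)}$ is a complex manifold with tangent space $\Pot$. Its points $q=(u,u_y)$, which we call \emph{potentials}, are characterized by the periodicity of
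$$ w:=e^{u/2}\;, $$
and $n$ is the winding number of $w$.

For $q\in\Pot^{(n)}$ and $\lambda\in\C^*$, the \emph{extended frame} $F(x,\lambda)$ is the solution of
\begin{equation}
\label{eq:alpha}
F'=\alpha F\,,\quad F(0,\lambda)=\unity \qmq{with}
\alpha:=\frac14\begin{pmatrix} iu_y & -w-\lambda^{-1}w^{-1}\\ w+\lambda w^{-1} & -iu_y\end{pmatrix}.
\end{equation}
It has determinant $1$, and it is holomorphic in $(\lambda,q)$ because the Picard iteration converges locally uniformly. We define the \emph{monodromy} as
$$ M(\lambda)=\begin{pmatrix} a(\lambda)&b(\lambda)\\ c(\lambda)&d(\lambda)\end{pmatrix}:=(-1)^n\,F(1,\lambda)\;. $$
The sign serves to give $M$ the same asymptotic behavior for all $n$. The \emph{spectral divisor} $\Phi(q)$ consists of the points $(\lambda,a(\lambda))$, where $\lambda$ runs through the zeros of $c$ with multiplicity. We call $q$ \emph{tame} if all zeros of $c$ are simple. For $n=0$ these notions agree with those of \cite{Klein}.

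Throughout we write $\lambda=z^2$, and $e_1,e_2$ is the standard basis of $\C^2$. For the \emph{vacuum} $q=0$ we have, with $\zeta:=\frac14(z+z^{-1})$,
\begin{equation}
\label{eq:vacuum}
F(x,\lambda)=\begin{pmatrix}\cos(x\zeta)&-z^{-1}\sin(x\zeta)\\ z\sin(x\zeta)&\cos(x\zeta)\end{pmatrix}.
\end{equation}
Hence the vacuum is tame, and its divisor consists of the points $(\lambda_{k,0},(-1)^k)$, $k\in\Z$, where $\lambda_{0,0}=-1$ and
$$ \lambda_{k,0}=\lambda_{-k,0}^{-1}=\bigl(2\pi k+\sqrt{4\pi^2k^2-1}\bigr)^2=16\pi^2k^2+O(1)\qmq{for $k\geq1$.} $$

\begin{Def}
Put $\omega_0:=1$, and $\omega_k:=k$, $\omega_{-k}:=k^{-3}$ for $k\geq 1$. Consider the sequences $(\lambda_k,\mu_k)_{k\in\Z}$ in $\C^*\times\C^*$ with
\begin{equation}
\label{eq:chart}
\Bigl(\frac{\lambda_k-\lambda_{k,0}}{\omega_k}\,,\ \mu_k-(-1)^k\Bigr)_{k\in\Z}\in\ell^2(\Z,\C^2)\;.
\end{equation}
The space $\Div$ of \emph{asymptotic divisors} is the topological quotient of this set by the finite permutations of $\Z$. A divisor is \emph{tame} if its $\lambda_k$ are pairwise different. The subscript ``tame'' denotes the set of tame elements of a space.
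\end{Def}

This is the space $\Div$ of \cite[Section~8]{Klein}. For a tame divisor the discs $|\lambda-\lambda_k|<\eps\,\omega_k$ are pairwise disjoint when $\eps$ is small. Therefore $\Div_{tame}$ is open in $\Div$, and it is a complex manifold with the local coordinates \eqref{eq:chart}.

The group $2\pi i\Z$ acts on each $\Pot^{(n)}$ by adding constants to $u$. Adding $2\pi i$ conjugates $\alpha$ and $M$ with $L:=\diag(1,-1)$, and so it does not change $\Phi(q)$.

\begin{thm}
\label{T:main}
$\hPot_{tame}$ is open in $\hPot$, and $\Phi$ induces a biholomorphic map from $\hPot_{tame}/2\pi i\Z$ onto an open and dense subset of $\Div_{tame}$.

In particular, $\Pot_{tame}/2\pi i\Z$ is mapped biholomorphically onto an open subset of $\Div_{tame}$.
\end{thm}

\begin{rem}
In \cite[Theorem~15.1]{Klein} the domain is $\Pot_{tame}$ instead of $\hPot_{tame}/2\pi i\Z$. We have just seen that $\Phi|\Pot_{tame}$ is not injective, and Proposition~\ref{P:notdense} will show that its image is not dense.
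\end{rem}

\section{The asymptotic of the extended frame}
\label{Se:frame}

With $T:=\diag(1,z)$ we have
$$ T^{-1}\alpha T=\frac14\begin{pmatrix} iu_y&-zw-(zw)^{-1}\\ zw^{-1}+z^{-1}w&-iu_y\end{pmatrix}. $$
This matrix, and with it $T^{-1}FT$, $T^{-1}MT$, $a$ and $c/z$, is invariant under
\begin{equation}
\label{eq:symmetry}
(z,q)\mapsto(z^{-1},q^*)\;,\qmq{where} q^*:=(-u,u_y)\;.
\end{equation}
It therefore suffices to study $\lambda\to\infty$. We put $s:=z/4$ and regauge the frame with $G:=\diag(e^{u/4},z\,e^{-u/4})$. Then $E(x,s):=G(x)^{-1}F(x,\lambda)\,G(0)$ satisfies
\begin{equation}
\label{eq:E}
E'=(sJ+pL+s^{-1}B)\,E\;,\qquad E(0,s)=\unity\;,
\end{equation}
where
$$ J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad p:=\frac{iu_y-u'}{4}\;,\qquad B:=\frac1{16}\begin{pmatrix}0&-e^{-u}\\ e^u&0\end{pmatrix}. $$
Since $G(1)=(-1)^nG(0)$, we have $M=G(0)E(1,s)G(0)^{-1}$, and thus
\begin{equation}
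\label{eq:ac}
a(\lambda)=E_{11}(1,s)\qmq{and} c(\lambda)=w(0)^{-1}\,z\,E_{21}(1,s)\;.
\end{equation}
We use the Euclidean operator norm, so that $|e^{tsJ}|=e^{|t\IM s|}$ for real $t$. The letter $C$ denotes positive constants which may change from line to line.

\begin{lem}
\label{L:frame}
The following holds for $x,t\in[0,1]$ and $|s|\geq1$, with $C$ depending only on a bound for the norm of $q$.
\begin{enumerate}
\item $|E(x,s)E(t,s)^{-1}|\leq C\,e^{|x-t|\,|\IM s|}$.
\item For $\eps>0$, every potential has a neighborhood on which
$|E(1,s)-e^{sJ}|\leq\eps\,e^{|\IM s|}$ holds for all $|s|$ above a common bound.
\item The numbers $\eps_k(x):=\max_{|s-\pi k|\leq1}|E(x,s)-e^{xsJ}|$ satisfy $\sum_{k\geq1}\eps_k(x)^2\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
With $Q:=pL+s^{-1}B$ we have $\|Q\|_{L^2}\leq C$ and
\begin{equation}
\label{eq:duhamel}
E(x,s)=e^{xsJ}+\int_0^x e^{(x-t)sJ}\,Q(t)\,E(t,s)\dd t\;.
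\end{equation}

\emph{For (1).} For $x\geq t$ apply Gronwall's inequality to \eqref{eq:duhamel}, with the initial point $t$ in the place of $0$. The case $x<t$ follows because a matrix in $\mathrm{SL}(2,\C)$ has the same norm as its inverse.

To prepare the other two parts we put
\begin{align*}
\sigma(x,s)&:=e^{-x|\IM s|}\,|E(x,s)-e^{xsJ}|\;,\\
\rho(x,s)&:=e^{-x|\IM s|}\,\Bigl|\int_0^x p(t)\,e^{(x-2t)sJ}\dd t\Bigr|\;.
\end{align*}
In the integral in \eqref{eq:duhamel} we write $E=e^{tsJ}+(E-e^{tsJ})$. Because of $LJ=-JL$ this gives $\sigma(x,s)\leq\rho(x,s)+C|s|^{-1}+\int_0^x|Q(t)|\,\sigma(t,s)\dd t$. The inequalities of Gronwall and of Cauchy-Schwarz now yield
\begin{equation}
\label{eq:key}
\sigma(x,s)\leq\rho(x,s)+C\,\|\rho(\,\cdot\,,s)\|_{L^2}+C\,|s|^{-1}\;.
\end{equation}

\emph{For (2).} For any $p_0\in C^1([0,1])$, integration by parts shows that $\rho(x,s)\leq\|p-p_0\|_{L^1}+C(p_0)\,|s|^{-1}$. Choose $p_0$ close to the function $p$ of the given potential, and apply \eqref{eq:key}.

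\emph{For (3).} We have $\rho(x,s)\leq\max_\pm\bigl|\int_0^xp(t)\,e^{\pm2ist}\dd t\bigr|$. Let $\xi\in\C$ with $|\xi|=2$. Bessel's inequality, applied to the functions $p(t)\,e^{\pm2i\xi t}$ cut off at $t=x$, gives $\sum_{k\geq1}\rho(x,\pi k+\xi)^2\leq C$ for all $x$. By \eqref{eq:key} it follows that $\sum_{k\geq1}\sigma(x,\pi k+\xi)^2\leq C$. Cauchy's integral formula shows
$$ \eps_k(x)^2\leq C\int_{|\xi|=2}\sigma(x,\pi k+\xi)^2\,|\mathrm{d}\xi|\;, $$
and summation over $k$ completes the proof.
\end{proof}

\section{The asymptotic of the spectral divisor}
\label{Se:divisor}

\begin{prop}
\label{P:direct}
\begin{enumerate}
\item $\Phi$ maps $\hPot$ into $\Div$. The set $\hPot_{tame}$ is open, and $\Phi:\hPot_{tame}\to\Div_{tame}$ is holomorphic.
\item For every tame $q$, the derivative $\mathrm{d}_q\Phi$ is a Fredholm operator of index zero.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{For (1).} If $\operatorname{dist}(s,\pi\Z)\geq1$, then $|\sin s|\geq\frac14e^{|\IM s|}$. By Lemma~\ref{L:frame}(2), a given potential therefore has a bounded neighborhood $U$ and an integer $N\geq 1$ such that, for $q\in U$ and likewise for $q^*$,
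\begin{equation}
\label{eq:rouche}
|E_{21}(1,s)-\sin s|\leq\tfrac12|\sin s|\qmq{if} |s|\geq\pi(N+\tfrac12),\ \operatorname{dist}(s,\pi\Z)\geq1\;.
\end{equation}
By Rouch\'e's theorem, $E_{21}(1,\cdot)$ has for $k>N$ exactly one zero $s_k=s_k(q)$ in the disc $|s-\pi k|<1$. It is simple, and so it is holomorphic in $q\in U$. We put $s_{-k}(q):=s_k(q^*)$. By \eqref{eq:ac} and \eqref{eq:symmetry}, $c$ has the simple zeros
\begin{equation}
\label{eq:lambdak}
\lambda_k:=16s_k^2\qmq{and}\lambda_{-k}:=(16s_{-k}^2)^{-1}\qmq{for $k>N$.}
\end{equation}

To count all zeros, let $j\geq N$ and $r_j:=16\pi^2(j+\frac12)^2$. By \eqref{eq:rouche}, $c$ has on the circle $|\lambda|=r_j$ the same winding number as the entire function $z\sin(z/4)$ of $\lambda$, namely $j+1$. Because of $c_q(\lambda)=\lambda\,c_{q^*}(\lambda^{-1})$, its winding number on $|\lambda|=r_j^{-1}$ is $-j$. Thus $c$ has $2j+1$ zeros between these circles. As $j\geq N$ is arbitrary, there are exactly $2N+1$ zeros besides \eqref{eq:lambdak}. We call them $\lambda_{-N},\dots,\lambda_N$, and put $\mu_k:=a(\lambda_k)$ for all $k$. We have $\mu_k\neq0$ because $\det M=1$.

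For $k>N$ we have $|s_k-\pi k|\leq2|\sin s_k|\leq2\eps_k(1)$, and hence
\begin{equation}
\label{eq:Ek}
|E(x,s_k)-e^{\pi kxJ}|\leq\eps_k(x)+C\eps_k(1)\;.
\end{equation}
In particular $|\mu_k-(-1)^k|\leq C\eps_k(1)$. By Lemma~\ref{L:frame}(3) and the symmetry, the sequences $(s_k-\pi|k|)$ and $(\mu_k-(-1)^k)$, $|k|>N$, are bounded in $\ell^2$ uniformly on $U$. By \eqref{eq:lambdak} the same is true of $((\lambda_k-\lambda_{k,0})/\omega_k)$. Thus $\Phi(q)\in\Div$.

If the given potential is tame, we shrink $U$ so that $\lambda_{-N},\dots,\lambda_N$ remain simple, and $\lambda_k,\mu_k$ are holomorphic and bounded on $U$ also for $|k|\leq N$. Then $U$ consists of tame potentials. In the coordinates \eqref{eq:chart}, $\Phi|U$ is a bounded map into $\ell^2$ with holomorphic components, and every such map is holomorphic \cite[Appendix~A]{PT}.

\emph{For (2).} We denote by $\delta$ the derivative at $q$ in a direction $\delta q=(\delta u,\delta u_y)\in\Pot$. Let $k>N$. Cauchy's inequality gives $|\delta s_k|\leq C\|\delta q\|$. The matrix $K:=E(1,s_k)$ satisfies $Ke_1=\mu_ke_1$ on all of $U$. By variation of constants in \eqref{eq:E} we thus obtain, with $E=E(x,s_k)$,
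\begin{align*}
\frac{\delta\mu_k}{\mu_k}\,e_1&=K^{-1}\,\delta K\,e_1\\
&=\int_0^1E^{-1}\bigl(\delta s_k\,(J-s_k^{-2}B)+\delta p\,L+s_k^{-1}\delta B\bigr)E\,e_1\dd x\;.
\end{align*}
We omit the terms with $B$ and $\delta B$, and replace $E^{\pm1}$ by $e^{\pm\pi kxJ}$. As $E^{\pm1}$ is bounded, the error is $O(\eta_k\|\delta q\|)$ by \eqref{eq:Ek}, where $\eta_k:=k^{-1}+\|\eps_k\|_{L^2}+\eps_k(1)$. The two components of the resulting equation read
\begin{equation}
\label{eq:fourier}
\Bigl(\delta s_k\,,\frac{\delta\mu_k}{\mu_k}\Bigr)=\int_0^1\delta p(x)\,\bigl(\sin 2\pi kx\,,\cos2\pi kx\bigr)\dd x+O(\eta_k\|\delta q\|)\;.
\end{equation}
The corresponding formula for the index $-k$ has $p^*:=\frac14(iu_y+u')$ in the place of $p$. The sequence $(\eta_k)$ is in $\ell^2$ by Lemma~\ref{L:frame}(3), so the error terms define a Hilbert-Schmidt operator.

Let $\mathcal{F}:\Pot\to\ell^2(\Z,\C^2)$ be the operator whose components with the indices $k$ and $-k$, for $k\geq1$, are the integrals in \eqref{eq:fourier} for $\delta p$ and $\delta p^*$, and whose component with the index $0$ is $(\delta u(0),\int_0^1\delta u_y\dd x)$. We have $\delta p^*+\delta p=\frac i2\delta u_y$ and $\delta p^*-\delta p=\frac12\delta u'$, and $\delta u'$ is an arbitrary $L^2$-function with mean value zero. So $\mathcal{F}$ is an isomorphism by Parseval's theorem.

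For $|k|>N$, the components $\delta\lambda_k/\omega_k$ and $\delta\mu_k$ of $\mathrm{d}_q\Phi$ differ from $\delta s_k$ and $\delta\mu_k/\mu_k$ by factors which are bounded and bounded away from zero, see \eqref{eq:lambdak}. The remaining components have finite rank. Thus $\mathrm{d}_q\Phi$ is the sum of an isomorphism and a compact operator.
\end{proof}

\part{The inverse problem}

\section{Uniqueness of the potential}
\label{Se:unique}

Let $q\in\Pot^{(n)}$ be tame, with divisor $\{(\lambda_k,\mu_k)\}$. We consider the two solutions
$$ f:=Fe_1\qmq{and} g:=FM^{-1}e_1 $$
of \eqref{eq:alpha}, which are normalized by $f(0)=e_1$ and $g(1)=(-1)^ne_1$. The matrix $\Psi:=(f,g)$ satisfies $\Psi'=\alpha\Psi$ and $\det\Psi=-c$, and we have
\begin{equation}
\label{eq:glue}
f(x,\lambda_k)=\mu_k\,g(x,\lambda_k)\qmq{for all $k\in\Z$.}
\end{equation}
Put $h(z):=\exp\bigl(\frac14|\IM z|+\frac14|\IM z^{-1}|\bigr)$. Lemma~\ref{L:frame}(1) with $t=0$ and $t=1$, together with the symmetry \eqref{eq:symmetry}, gives
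\begin{equation}
\label{eq:growth}
|T^{-1}f|\leq C\,h^{x}\qmq{and}|T^{-1}g|\leq C\,h^{1-x}\qmq{for $|z|\geq4$ and for $|z|\leq\frac14$,}
\end{equation}
locally uniformly in $q$.

\begin{lem}
\label{L:liouville}
Fix $x\in[0,1]$. Let $\wt f,\wt g:\C^*\to\C^2$ be holomorphic functions of $\lambda$ which satisfy \eqref{eq:glue} and \eqref{eq:growth} in the place of $f,g$. Then $(\wt f,\wt g)=P\,\Psi(x,\cdot)$ with a diagonal matrix $P$ that does not depend on $\lambda$.
\end{lem}

\begin{proof}
The entries of $P:=(\wt f,\wt g)\,\Psi^{-1}$ have the form $\pm(\wt f_i\,g_l-\wt g_i\,f_l)/c$ with $i,l\in\{1,2\}$. The numerators vanish at the simple zeros of $c$ by \eqref{eq:glue}, so $P$ is holomorphic on $\C^*$. The entries of
$$ T^{-1}PT=\begin{pmatrix}P_{11}&zP_{12}\\ z^{-1}P_{21}&P_{22}\end{pmatrix} $$
are given by the same expressions, with all four vectors multiplied by $T^{-1}$ and with the denominator $c/z$. On the circles $|\lambda|=r_j^{\pm1}$, $j\geq N$, these numerators are $O(h)$ by \eqref{eq:growth}, while $|c/z|\geq h/C$ by \eqref{eq:rouche} and the symmetry. By the maximum principle $T^{-1}PT$ is a bounded holomorphic function of $z\in\C^*$, and hence it is constant. Its off-diagonal entries are odd in $z$, so they vanish.
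\end{proof}

\begin{prop}
\label{P:unique}
Let $q\in\hPot_{tame}$.
\begin{enumerate}
\item If $\wt q\in\hPot$ satisfies $\Phi(\wt q)=\Phi(q)$, then $\wt u-u\in2\pi i\Z$ and $\wt u_y=u_y$.
\item $\mathrm{d}_q\Phi$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{For (1).} Lemma~\ref{L:liouville} gives $\wt\Psi=P(x)\Psi$ with $P$ diagonal. By evaluating at some $\lambda$ with $c(\lambda)\neq0$ we see that $P$ is absolutely continuous, and that $\det P$ is a non-zero constant. Differentiation yields $\wt\alpha P=P'+P\alpha$. With $r:=P_{22}/P_{11}$, the lower left entry of this equation is
$$ \wt w+\lambda\wt w^{-1}=r\,(w+\lambda w^{-1})\;. $$
Thus $\wt w=rw$ and $r^2=1$, which shows that $\wt u-u$ is a constant in $2\pi i\Z$. Because $r$ and $\det P$ are constant, so is $P$. The diagonal entries now give $\wt u_y=u_y$.

\emph{For (2).} Suppose $\delta\lambda_k=\delta\mu_k=0$ for all $k$. Then the variations $\delta f,\delta g$ at fixed $\lambda$ satisfy \eqref{eq:glue}, and by Cauchy's inequality they satisfy \eqref{eq:growth}. Lemma~\ref{L:liouville} gives $\delta\Psi=P(x)\Psi$ with $P$ diagonal, and therefore $\delta\alpha=P'+[P,\alpha]$. The lower left entry is
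$$ \tfrac12\,\delta u\,(w-\lambda w^{-1})=(P_{22}-P_{11})\,(w+\lambda w^{-1})\;, $$
whence $\delta u=0$ and $P_{11}=P_{22}$. So the trace-free matrix $\delta\alpha=P'$ is a multiple of $\unity$, and $\delta u_y=0$ follows.
\end{proof}

\section{Moving one point of the divisor}
\label{Se:darboux}

Let $q\in\Pot^{(n)}$ be tame, and let $(\kappa,\mu)$ be a point of $\Phi(q)$. We wish to replace it by a point $(\nu,m)\in\C^*\times\C^*$ with $c(\nu)\neq0$. We choose $\gamma$ with $\gamma^2=\kappa\nu$ and define the following $W^{1,2}$-functions of $x$:
\begin{gather*}
\vi:=f(\,\cdot\,,\kappa)\;,\qquad \psi:=f(\,\cdot\,,\nu)-m\,g(\,\cdot\,,\nu)\;,\\
X:=\vi_1\psi_2-\vi_2\psi_1\;,\qquad Y:=\gamma^{-1}(\kappa\,\vi_1\psi_2-\nu\,\vi_2\psi_1)\;.
\end{gather*}

\begin{prop}
\label{P:darboux}
\begin{enumerate}
\item For fixed $\nu$ and almost every $m$, the functions $X$ and $Y$ have no zeros on $[0,1]$.
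\item Suppose that $X$ and $Y$ have no zeros, and put $\wt u:=u+2\log(X/Y)$ with a continuous branch of the logarithm. Then there exists $\wt u_y$ such that $\wt q=(\wt u,\wt u_y)\in\hPot_{tame}$, and $\Phi(\wt q)$ arises from $\Phi(q)$ by replacing $(\kappa,\mu)$ with $(\nu,m)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{For (1).} For each $x$, $X(x)$ is a non-zero linear form evaluated at $\psi(x)$, and $f(x,\nu),g(x,\nu)$ is a basis of $\C^2$. So $X=X_f-mX_g$ with absolutely continuous functions $X_f,X_g$ that have no common zero. If $X$ has a zero, then $m$ is a value of $X_f/X_g$ on $\{X_g\neq0\}$. These values lie on countably many rectifiable curves, and thus form a null set in $\C$. The same argument applies to $Y$.

\emph{For (2).} We put $\theta:=e^{(\wt u-u)/4}$, so that $\theta^2=X/Y$ and $\wt w=\theta^2w$, and define
$$ R(x,\lambda):=\frac{\theta}{X}\begin{pmatrix}\lambda X-\gamma Y&(\kappa-\nu)\,\vi_1\psi_1\\ \lambda\gamma^{-1}(\nu-\kappa)\,\vi_2\psi_2&\lambda Y-\gamma X\end{pmatrix}. $$
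This matrix is of class $W^{1,2}$ in $x$ and has the form
\begin{equation}
\label{eq:R}
R=\lambda\begin{pmatrix}\theta&0\\ *&\theta^{-1}\end{pmatrix}-\gamma\begin{pmatrix}\theta^{-1}&*\\0&\theta\end{pmatrix}.
\end{equation}
The identities
\begin{align*}
\kappa X-\gamma Y&=(\nu-\kappa)\,\vi_2\psi_1\;,& \kappa Y-\gamma X&=\kappa\gamma^{-1}(\kappa-\nu)\,\vi_1\psi_2\;,\\
\nu X-\gamma Y&=(\nu-\kappa)\,\vi_1\psi_2\;,& \nu Y-\gamma X&=\nu\gamma^{-1}(\kappa-\nu)\,\vi_2\psi_1
\end{align*}
show that $R(x,\kappa)\vi(x)=0$ and $R(x,\nu)\psi(x)=0$. By \eqref{eq:R} it follows that $\det R=(\lambda-\kappa)(\lambda-\nu)$.

We claim that $\wt\alpha:=(R'+R\alpha)R^{-1}$ is again of the form \eqref{eq:alpha}. It is trace-free, because $\det R$ does not depend on $x$. At $\lambda=\kappa$ the columns of the adjugate of $R$ are multiples of $\vi$, and $(R'+R\alpha)\vi=(R\vi)'=0$. So $\wt\alpha$ has no pole at $\kappa$, and likewise none at $\nu$. Its principal parts at $\lambda=\infty$ and $\lambda=0$ are those of $\alpha$, conjugated with the first and the second matrix in \eqref{eq:R}, respectively. Therefore
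$$ \wt\alpha=A+\frac1{4\wt w}\begin{pmatrix}0&-\lambda^{-1}\\ \lambda&0\end{pmatrix} $$
with a trace-free, square-integrable matrix $A(x)$ that does not depend on $\lambda$. In the equation $\wt\alpha R=R'+R\alpha$ we compare the coefficients of $\lambda^1$ in the upper right entry, and those of $\lambda^0$ in the lower left entry. This gives
$$ A_{12}\,\theta^{-1}=-\tfrac14\theta w\qmq{and}A_{21}\,\theta^{-1}=\tfrac14\theta w\;. $$
Thus $A_{21}=-A_{12}=\frac14\wt w$, and $\wt\alpha$ is the matrix \eqref{eq:alpha} for $\wt u$ and $\wt u_y:=-4iA_{11}$. Its extended frame is $\wt F=R\,F\,R(0,\lambda)^{-1}$.

It remains to compute the monodromy. At $x=0$ and at $x=1$ we have $\vi_2=0$, because $c(\kappa)=0$. At both points we therefore have $\theta^2=\gamma/\kappa$ and
$$ R=\theta\,V\qmq{with}V:=\begin{pmatrix}\lambda-\kappa&(\kappa-\nu)\,\psi_1/\psi_2\\0&\kappa\gamma^{-1}(\lambda-\nu)\end{pmatrix}. $$
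Hence $\wt w(0)=\wt w(1)$, so that $\wt q\in\Pot^{(\wt n)}$ for some $\wt n$, and $\theta(1)/\theta(0)=(-1)^{\wt n-n}$. It follows that $\wt M=V(1)\,M\,V(0)^{-1}$. Because of $\psi(1)=(-1)^n\bigl(a(\nu)-m,\,c(\nu)\bigr)^t$, the first column of $\wt M$ is given by
$$ \wt a(\lambda)=a(\lambda)+\frac{\kappa-\nu}{\lambda-\kappa}\cdot\frac{a(\nu)-m}{c(\nu)}\,c(\lambda)\;,\qquad
\wt c(\lambda)=\frac\kappa\gamma\cdot\frac{\lambda-\nu}{\lambda-\kappa}\,c(\lambda)\;. $$
So the zeros of $\wt c$ are simple, and they are those of $c$ with $\kappa$ replaced by $\nu$. We have $\wt a(\nu)=m$, and $\wt a=a$ at the other zeros.
\end{proof}

\section{The inverse problem for $\hPot\to\Div$}
\label{Se:inverse}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:direct}, $\Phi$ is holomorphic on the open set $\hPot_{tame}$, and its derivative is Fredholm of index zero. The derivative is injective by Proposition~\ref{P:unique}(2), and hence invertible. By the inverse function theorem, $\Phi$ is locally biholomorphic. Its fibers are the orbits of $2\pi i\Z$ by Proposition~\ref{P:unique}(1). So $\Phi$ induces a biholomorphic map from $\hPot_{tame}/2\pi i\Z$ onto an open subset of $\Div_{tame}$.

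To prove density, consider the tame divisors $D=\{(\lambda_k,\mu_k)\}$ for which there is an $N$ with the following properties: $(\lambda_k,\mu_k)=(\lambda_{k,0},(-1)^k)$ for $|k|>N$, and no $\lambda_k$ with $|k|\leq N$ is one of the numbers $\lambda_{j,0}$, $j\in\Z$. These divisors are dense in $\Div_{tame}$, because the finite sequences are dense in $\ell^2$. Given such a $D$, we start with the vacuum and apply Proposition~\ref{P:darboux} for $k=-N,\dots,N$ in turn, with $\kappa=\lambda_{k,0}$, $\nu=\lambda_k$, and $m$ as close to $\mu_k$ as we wish. At each step $\kappa$ is a zero of the current function $c$, and $\nu$ is not. After $2N+1$ steps we obtain a tame potential whose divisor is arbitrarily close to $D$.
\end{proof}

\begin{rem}
The proof also reconstructs the potential from its divisor. Since the inverse of $\Phi$ is continuous, every tame potential is, modulo $2\pi i\Z$, the limit of the explicit transforms of the vacuum whose divisors approximate its own.
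\end{rem}

Finally we show that the potentials with non-zero winding number cannot be left out.

\begin{prop}
\label{P:notdense}
$\Phi(\Pot_{tame})$ is not dense in $\Div_{tame}$.
\end{prop}

\begin{proof}
By Theorem~\ref{T:main} the sets $\Phi(\Pot^{(n)}_{tame})$ are open and pairwise disjoint. It therefore suffices to find one tame potential in $\Pot^{(1)}$.

We apply Proposition~\ref{P:darboux}(2) to the vacuum with $\kappa:=\lambda_{1,0}>0$. By \eqref{eq:vacuum} we have $\vi=(\cos\pi x,\sqrt\kappa\,\sin\pi x)^t$. Let $\nu\neq-1$ be close to $-1$, and put $m:=(d(\nu)-i\,c(\nu))^{-1}$, which is close to $1$. Then $\psi(0)=m\,c(\nu)\,(-i,1)^t$. The matrix $\alpha$ of the vacuum vanishes at $\lambda=-1$, so $\psi/(m\,c(\nu))$ converges to $(-i,1)^t$ uniformly in $x$ for $\nu\to-1$. Consequently
$$ \frac{X}{m\,c(\nu)}\to\cos\pi x+i\sqrt\kappa\,\sin\pi x\;,\qquad
\frac{\gamma Y}{m\,c(\nu)}\to\kappa\cos\pi x-i\sqrt\kappa\,\sin\pi x $$
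uniformly. The two limits have no zeros, and along $[0,1]$ their arguments change by $\pi$ and by $-\pi$, respectively. For $\nu$ close to $-1$, the functions $X$ and $Y$ thus have no zeros, and the loop $\wt w=X/Y$ has winding number $1$. Hence $\wt q\in\Pot^{(1)}_{tame}$.
\end{proof}

\end{document}
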